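\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\ep}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title[Skew mean curvature flow]
      {Skew mean curvature flow and vector cross products}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53E10; Secondary 35Q55, 53C29, 35R25}
\keywords{Skew mean curvature flow, vector cross product,
quasilinear Schr\"odinger systems}
\begin{abstract}
We prove short-time existence and uniqueness for the skew mean curvature
flow of closed immersed submanifolds in any Riemannian manifold with a
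vector cross product. This covers curves in $G_2$-manifolds and surfaces in
$\mathrm{Spin}(7)$-manifolds, with arbitrary torsion. In these cases the
codimension is six and the complex structure of the normal bundle is not
parallel. We also prove a converse for submanifolds of dimension at least
two in Euclidean space: if the normal complex structure does not come from a
cross product, then there are initial data of arbitrarily high finite
regularity with no solution. The existence proof applies as well to the
Hamiltonian flow of any strongly elliptic first order energy of maps on a
closed manifold.
\end{abstract}
\maketitle

\section{Introduction}
\label{section:introduction}
Let $N$ be an $n$-dimensional Riemannian manifold, and let $M$ be a closed
oriented manifold of dimension $m$, where $1\leqslant m\leqslant n-2$. A
\emph{normal complex structure} assigns smoothly to each oriented $m$-plane
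$\pi\subset TN$ an orthogonal complex structure $J_\pi$ on $\pi^\perp$. It
induces a complex structure $J$ on the normal bundle of every immersion of
$M$ into $N$. We study the initial value problem for immersions
$F(t):M\to N$ given by
\begin{alignat}{2}
\frac{\p F}{\p t}&=JH &\quad\text{in}\quad&\R\times M,
\label{equation:pde}\\
F(0,x)&=F_0(x) &\quad\text{in}\quad&M,
\label{equation:data}
\end{alignat}
where $H$ is the mean curvature vector of $F(t)$. If $N=\R^n$, then
$H=\sum g^{ij}(\p_i\p_jF)^\perp$ in local coordinates, $g$ being the induced
metric. Both $g$ and $J$ depend on $dF$, so \eqref{equation:pde} is a
degenerate quasilinear Schr\"odinger system.

We say that $J$ \emph{comes from a cross product} if there is an
$(m+2)$-form $\Phi$ on $N$ such that
\begin{equation}
\la J_\pi v,w\ra=\Phi(e_1,\dotsc,e_m,v,w),\qquad v,w\in\pi^\perp,
\label{equation:cross}
\end{equation}
for every oriented orthonormal basis $e_1,\dotsc,e_m$ of every $\pi$. Such
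forms correspond to the $(m+1)$-fold vector cross products, which were
classified by Brown and Gray \cite{BG}. There are three cases: $n=m+2$ and
$\Phi$ is a volume form; $(m,n)=(1,7)$ and $\Phi$ is a $G_2$-structure;
$(m,n)=(2,8)$ and $\Phi$ is a $\mathrm{Spin}(7)$-structure. Lee and Leung
\cite{LL} showed that a closed $\Phi$ makes the space of $m$-dimensional
submanifolds symplectic, compatibly with the $L^2$-metric. Then
\eqref{equation:pde} is the Hamiltonian flow of the volume.

In codimension two, \eqref{equation:pde} is the usual skew mean curvature
flow. It generalizes the vortex filament equation and describes vortex
membranes; see \cite{HV}, \cite{khesin} and \cite{shashikanth}. Song and Sun
\cite{SS} solved the initial value problem for closed surfaces in $\R^4$, and
Song \cite{song} solved it in all dimensions. For large data of low
regularity see Huang and Tataru \cite{HT}. All these works use the fact that,
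in codimension two, $J$ is parallel for the normal connection. In the two
exceptional cases $J$ is not parallel, and the linearized equation has a first
order term which the standard energy estimate does not control. Ding and Zhong
\cite{DZ} reduced the flow of curves in flat $\R^7$ to the Schr\"odinger flow
into $S^6$, a semilinear system to which Chihara's existence theorem for
almost Hermitian targets \cite{chihara} applies. To our knowledge, existence
has been open for curves in general $G_2$-manifolds, and for surfaces even in
flat $\R^8$.

The general theory of quasilinear Schr\"odinger equations does not reach these
cases. The large data results of \cite{KPV} and \cite{MMT} rest on local
smoothing and need a nontrapping metric, while on $M$ every geodesic is
trapped. Feola and Iandoli \cite{FI} and Iandoli \cite{iandoli} replace local
smoothing by a Hamiltonian structure, but they treat a scalar equation on a
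torus with a constant symplectic form. Some structure is needed, as the
necessary conditions of Mizohata \cite{mizohata} and Ichinose \cite{ichinose}
show for linear equations.

We prove that \eqref{equation:pde} is solvable for every cross product and
that, in Euclidean space with $m\geqslant2$, no other $J$ has this property.
By a solution in $C(I;C^k)$ we mean a family of immersions, continuous from
the interval $I$ to $C^k(M;N)$, which satisfies
\eqref{equation:pde}--\eqref{equation:data} classically.

\begin{theorem}
\label{theorem:main}
Suppose that $J$ comes from a cross product, whose form need not be closed.
Let $r=[m/2]+5$ and $k\geqslant m+10$. For every immersion $F_0\in C^{k+r}$
there is $T>0$ such that \eqref{equation:pde}--\eqref{equation:data} has a
unique solution in $C([-T,T];C^k)$. The time $T$ can be taken independent of
$k$ and uniform on a $C^{m+10+r}$-neighborhood of $F_0$. Smooth data give
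smooth solutions, which depend continuously on the data in the
$C^\infty$-topology.
\end{theorem}

\begin{theorem}
\label{theorem:converse}
Let $N=\R^n$ and $m\geqslant2$. Suppose that $J$ is independent of the base
point and does not come from a cross product. Then for all integers
$r\geqslant0$ and $k\geqslant2r+9$ there is a $C^{k+r}$-immersion $F_0$ of
$S^1\times S^{m-1}$ such that \eqref{equation:pde}--\eqref{equation:data} has
no solution in $C([0,T];C^k)$ for any $T>0$.
\end{theorem}

For topological reasons, normal complex structures exist only in the
dimensions listed above (\cite{eckmann}, \cite{whitehead}), although we do not
use this. The substance of Theorem~\ref{theorem:converse} is therefore the
case of surfaces in $\R^8$. There one may conjugate the octonionic $J_\pi$ by
rotations of $\pi^\perp$ which equal the identity outside a small open set of
planes. If this changes $J$ at all, the result is not real analytic and so
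does not come from a cross product. Thus arbitrarily small perturbations of
$J$ destroy solvability, although they preserve the type of the equation and
the conservation of area. We do not prove a converse for $m=1$, and we do not
try to lower the regularity in Theorem~\ref{theorem:main}.

Our existence proof also gives the following. Fix a Riemannian measure
$d\mu$ on $M$ and a manifold $X$ with a nondegenerate $2$-form $\omega$. Let
$\mathcal{E}(u)=\int_Me(x,u,du)\,d\mu$, where $e$ is smooth on an open set of
$1$-jets of maps $M\to X$.

\begin{theorem}
\label{theorem:maps}
Suppose that the Hessian of $e$ in $du$ is positive on all tensors of rank
one. Then the conclusions of Theorem~\ref{theorem:main} hold for the equation
$\omega(\p u/\p t,\cdot)=\delta\mathcal{E}/\delta u$ and all initial maps in
$C^{k+r}$ whose $1$-jets lie in the domain of $e$.
\end{theorem}

For sufficiently regular data, this extends the existence theorem of
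\cite{FI} to systems, to curved targets and to arbitrary closed manifolds. It
includes the Landau--Lifshitz equation on a torus with the Oseen--Frank energy
and no damping; the damped planar equation is studied in \cite{PWW}.

We outline the proofs. When the immersions are written as graphs, the
linearization of \eqref{equation:pde} is $A+B$. Here $A$ has a good energy
estimate, and $B$ is of first order and comes from the dependence of $J$ on
the tangent plane. For a cross product the principal symbols of $A$ and $B$
anticommute. From \cite{chihara} we take the fourth order parabolic
regularization, and the idea of removing such a term by the identity plus an
operator of order $-1$. We multiply that operator by a power of $A$, in the
spirit of Kato \cite{kato}. This gives the differential operator
$A^j(A+B/2)$, which is easy to use with quasilinear coefficients. If $J$ does
not come from a cross product, then $B$ has a complex linear part. We
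construct a submanifold of revolution on which this part amplifies wave
packets at each turn around a closed geodesic.

Sections~\ref{section:approximation} and \ref{section:energy} treat a general
class of evolution equations. Theorems~\ref{theorem:main} and
\ref{theorem:maps} are deduced in Section~\ref{section:linearization}.
Sections~\ref{section:monodromy} and \ref{section:nonexistence} prove
Theorem~\ref{theorem:converse}.

\section{Parabolic Regularization}
\label{section:approximation}
Fix a metric on $M$ and a real vector bundle $E\to M$ with a fiber metric and
a compatible connection $\nabla$. Set $\Delta=-\nabla^\ast\nabla$. We write
$(\cdot,\cdot)$ for the $L^2$-product and $\|\cdot\|_l$ for the norm of the
Sobolev space $H^l$ of sections. Let $U$ be an open set of $2$-jets of
sections, and let $\cF(u)\in E$ be a smooth function of $j^2u\in U$. A section
$u$ is \emph{admissible} if $j^2u(M)\subset U$. Consider
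\begin{equation}
\p_tu=\cF(u),\qquad u(0)=u_0.
\label{equation:abstract}
\end{equation}
We denote the linearization by $\cF'(u)$ and impose the following condition.

\smallskip
\noindent\textbf{Condition (S).}
There are a first order linear differential operator $B$ and an invertible
skew-symmetric endomorphism $\Omega$ of $E$, whose coefficients are smooth
functions of $j^2u\in U$, such that $A=\cF'(u)-B$ has these properties for
every smooth admissible $u$.
\begin{itemize}
\item[(S1)] The principal symbol of $\Omega A$ is positive definite, and
$\Omega A-(\Omega A)^\ast$ has order zero.
\item[(S2)] The principal symbols of $A$ and $B$ anticommute.
\end{itemize}

\begin{proposition}
\label{theorem:abstract}
Assume {\rm(S)}. Let $l>m+10$ be odd, and let $l_0$ be the least such integer.
Let $K_0\subset U$ be compact, and let $u_0\in H^l$ satisfy
$j^2u_0(M)\subset K_0$. Then there is $T=T(K_0,\|u_0\|_{l_0})>0$ such that
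\eqref{equation:abstract} has an admissible solution
$$
u\in L^\infty(-T,T;H^l)\cap C([-T,T];H^{l-1}),
$$
bounded in terms of $K_0$, $l$ and $\|u_0\|_l$. Any two admissible solutions
in $C([-T,T];H^{m+10})$ satisfy
\begin{equation}
\|\tilde u(t)-u(t)\|_3\leqslant C\|\tilde u(0)-u(0)\|_3,
\label{equation:lipschitz}
\end{equation}
where $C$ depends on $T$, their norms and a compact subset of $U$ containing
their $2$-jets.
\end{proposition}

Condition (S) is preserved when the signs of $\cF$, $B$ and $\Omega$ are
changed, so it is enough to consider $t\geqslant0$. For $\ep\in(0,1]$ we
approximate \eqref{equation:abstract} by
\begin{equation}
\p_tu=-\ep\Delta^2u+\cF(u),\qquad u(0)=u_0.
\label{equation:ep}
\end{equation}

\begin{lemma}
\label{theorem:parabolic}
For smooth admissible $u_0$, \eqref{equation:ep} has a smooth admissible
solution on a maximal interval $[0,T_\ep)$. If $T_\ep<\infty$, then $j^2u$
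does not stay in any compact subset of $U$.
\end{lemma}

\begin{proof}
Let $l>m/2+2$. By the spectral theorem, $e^{-\ep t\Delta^2}$ maps $H^{l-2}$ to
$H^l$ with norm at most $C(1+(\ep t)^{-1/2})$. The map $\cF$ is Lipschitz from
$H^l$ to $H^{l-2}$ on bounded sets of sections whose $2$-jets lie in a compact
set $K\subset U$. Hence
$$
u(t)=e^{-\ep t\Delta^2}u_0+\int_0^te^{-\ep(t-t')\Delta^2}\cF(u(t'))\,dt'
$$
is solved by contraction in $C([0,T];H^l)$, for a time depending on $\ep$,
$\|u_0\|_l$ and a compact subset of $U$ containing $j^2u_0(M)$. While $j^2u$
stays in $K$, Moser's inequality \cite[Chapter~13]{taylor} gives
$\|\cF(u)\|_{l-2}\leqslant C_{K,l}(1+\|u\|_l)$ for every $l$. Gronwall's
inequality with an integrable kernel then bounds every Sobolev norm on finite
intervals. This proves both smoothness and the continuation criterion.
\end{proof}

\section{Uniform Energy Estimates}
\label{section:energy}
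This section proves Proposition~\ref{theorem:abstract}. Below, $K$ is a
compact subset of $U$, and no constant depends on $\ep$. We begin with the
estimate for $A$ alone.

\begin{lemma}
\label{theorem:linear}
Suppose that $j^2u(t)$ takes values in $K$ and that
$\|u\|_{C^7}+\|\p_tu\|_{C^3}\leqslant\Gamma$. Set
$L=\frac12(\Omega A+(\Omega A)^\ast)+C_0$. If $C_0$ is large, then $(LW,W)$ is
equivalent to $\|W\|_1^2$, and every sufficiently regular solution of
$$
\p_tW=AW-\ep\Delta^2W+f_1+\ep f_2,\qquad0\leqslant\ep\leqslant1,
$$
satisfies
$$
\frac{d}{dt}(LW,W)+c\ep\|W\|_3^2
\leqslant C\left(\|W\|_1^2+\|f_1\|_1^2+\ep\|W\|_2\|f_2\|_0\right).
$$
The positive constants $C_0$, $c$ and $C$ depend only on $K$ and $\Gamma$.
\end{lemma}

\begin{proof}
The equivalence is G{\aa}rding's inequality. By (S1), $A=\Omega^{-1}L+A_0$,
where $A_0$ has order zero and is bounded in $C^1$. Since $\Omega^{-1}$ is
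skew-symmetric,
$$
|(LW,AW)|=|(LW,A_0W)|\leqslant C\|W\|_1^2.
$$
The principal symbol of $\Delta$ is scalar, so $[\Delta,L]$ has order three.
By interpolation,
$$
(LW,\Delta^2W)=(L\Delta W,\Delta W)+([\Delta,L]W,\Delta W)
\geqslant c\|W\|_3^2-C\|W\|_1^2.
$$
Integration by parts gives $|((\p_tL)W,W)|\leqslant C\|W\|_1^2$ and
$|(LW,f_1)|\leqslant C\|W\|_1\|f_1\|_1$. Finally,
$|(LW,f_2)|\leqslant C\|W\|_2\|f_2\|_0$. Adding these inequalities proves the
lemma.
\end{proof}

The term $B$ is removed by the identity
\begin{equation}
\left(A+\tfrac12B\right)(A+B)=A\left(A+\tfrac12B\right)+B_2,
\qquad B_2=\tfrac12(AB+BA+B^2).
\label{equation:key}
\end{equation}
By (S2), the operator $B_2$ has order two rather than three. Its coefficients
depend on $j^4u$.

\begin{lemma}
\label{theorem:apriori}
Let $l>m+10$ be odd. Let $u$ be a smooth solution of \eqref{equation:ep} on
$[0,T']$, $T'\leqslant1$, such that $j^2u$ takes values in $K$ and
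$\|u(t)\|_{l-2}\leqslant\Gamma$. Then
$\|u(t)\|_l\leqslant C(K,\Gamma,l)(1+\|u_0\|_l)$ on $[0,T']$.
\end{lemma}

\begin{proof}
We first set up a way of counting derivatives. In local coordinates, consider
polynomials in the $\p^\alpha u$, $|\alpha|\geqslant3$, whose coefficients are
smooth functions of $j^2u$. Give $\p^\alpha u$ the weight $|\alpha|-2$, and add
weights in products. The \emph{weight} of a polynomial is the largest weight
of its monomials. Its \emph{order} is the highest order of a derivative of $u$
on which it depends. A differentiation raises each by at most one. If $G$ has
weight at most $l+1$ and order at most $q$, then
\begin{equation}
\|G(u)\|_0\leqslant C(1+\|u\|_q).
\label{equation:count}
\end{equation}
Indeed, in each monomial all factors but one have order at most
$(l+5)/2<l-2-m/2$, and these are bounded by the Sobolev embedding.

Set
$$
\Lambda=A^{(l-5)/2}\left(A+\tfrac12B\right),\qquad W=W(u)=\Lambda\cF(u).
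$$
Then $W$ has weight at most $l-3$, and $W=\mathcal{A}u+W_1$, where $W_1$ has
order at most $l-2$ and $\mathcal{A}$ is a linear operator of order $l-1$ whose
coefficients are functions of $j^2u$. The principal symbol of $\mathcal{A}$ is
a power of that of $A$, so $\mathcal{A}$ is elliptic. The elliptic estimate and
\eqref{equation:count} give
$\|u\|_{l-1+j}\leqslant C(1+\|W\|_j+\|u\|_{l-2+j})$ for
$0\leqslant j\leqslant3$. By induction on $j$, and by \eqref{equation:count}
again,
\begin{equation}
\|u\|_{l-1+j}\leqslant C(1+\|W\|_j)\quad(0\leqslant j\leqslant3),
\qquad\|W\|_1\leqslant C(1+\|u\|_l).
\label{equation:elliptic}
\end{equation}

By the chain rule,
$$
\p_tW=AW-\ep\Delta^2W+f_1+\ep f_2,
$$
$$
f_1=W'(u)\cF(u)-AW,\qquad f_2=\Delta^2W-W'(u)\Delta^2u.
$$
The weights of $f_1$ and $f_2$ are at most $l-1$ and $l+1$ respectively. Since
$\Delta^2$ has a scalar principal symbol, the derivatives of order $l+3$ cancel
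in $f_2$. So $f_2$ has order at most $l+2$. By \eqref{equation:key},
$$
f_1=A^{(l-5)/2}B_2\cF(u)+\dot\Lambda\cF(u),
$$
where $\dot\Lambda$ is the derivative of $\Lambda$ with respect to $u$ in the
direction $\cF(u)$. Each term on the right is obtained by applying $(l-3)/2$
second order operators to $\cF(u)$, and their coefficients depend on $j^4u$ at
most. Hence $f_1$ has order at most $l-1$. Now \eqref{equation:count} and
\eqref{equation:elliptic} yield
$$
\|f_1\|_1\leqslant C(1+\|W\|_1),\qquad\|f_2\|_0\leqslant C(1+\|W\|_3).
$$

Lemma~\ref{theorem:linear} applies because $H^{l-2}\subset C^7$. For any
$\delta>0$ we have $\|W\|_2\leqslant\delta\|W\|_3+C_\delta\|W\|_1$, so the term
containing $f_2$ is absorbed by $c\ep\|W\|_3^2$ up to $C(1+\|W\|_1^2)$. We
obtain
$$
\frac{d}{dt}(LW,W)\leqslant C\bigl(1+(LW,W)\bigr).
$$
Gronwall's inequality and \eqref{equation:elliptic} finish the proof.
\end{proof}

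\begin{proof}[Existence]
Let $K\subset U$ be a compact neighborhood of $K_0$, and set
$\Gamma=\|u_0\|_{l_0-2}+1$. Take smooth $u_{0,\ep}\to u_0$ in $H^l$, and let
$u_\ep$ solve \eqref{equation:ep} with these data, for small $\ep$. As long as
$t\leqslant1$, $j^2u_\ep(M)\subset K$ and $\|u_\ep\|_{l_0-2}\leqslant\Gamma$,
Lemma~\ref{theorem:apriori} bounds $\|u_\ep\|_{l_0}$. The equation then bounds
$\|\p_tu_\ep\|_{l_0-4}$, and interpolation gives
$$
\|u_\ep(t)-u_{0,\ep}\|_{l_0-2}\leqslant Ct^{1/2}.
$$
By continuity and Lemma~\ref{theorem:parabolic}, the solution exists and
satisfies these conditions on an interval $[0,T]$ with
$T=T(K_0,\|u_0\|_{l_0})>0$. Applying Lemma~\ref{theorem:apriori} to
$l_0+2,l_0+4,\dotsc,l$ in turn, we bound $u_\ep$ in $L^\infty(0,T;H^l)$ and
$\p_tu_\ep$ in $L^\infty(0,T;H^{l-4})$. A subsequence converges in
$C([0,T];H^{l-1})$, and its limit is the required solution.
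\end{proof}

\begin{proof}[Uniqueness]
Set $V=\tilde u-u$, and evaluate $A$, $B$ and $L$ at $u$. Then
$\p_tV=(A+B)V+f$, where $f$ is a quadratic form in $j^2V$ whose coefficients
are smooth functions of $j^2u$ and $j^2\tilde u$. (To apply Taylor's formula,
cut off $\cF$ outside a compact subset of $U$.) With $q=[m/2]+5$ we have
$2q\leqslant m+10$, and so
$$
\|f\|_3\leqslant C\|V\|_q^2\leqslant C\|V\|_0\|V\|_{2q}\leqslant C\|V\|_0.
$$
By \eqref{equation:key}, $W=(A+B/2)V$ satisfies
$$
\p_tW-AW=B_2V+\left(\p_tA+\tfrac12\p_tB\right)V+\left(A+\tfrac12B\right)f.
$$
The $H^1$-norm of the right side is at most $C\|V\|_3$. By ellipticity,
$(LW,W)+\|V\|_0^2$ is equivalent to $\|V\|_3^2$. Lemma~\ref{theorem:linear}
with $\ep=0$ bounds its time derivative by $C\|V\|_3^2$, and
\eqref{equation:lipschitz} follows.
\end{proof}

\section{Linearization of the Flow}
\label{section:linearization}
For the moment let $J$ be any normal complex structure. For $e\in\pi$ and
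$v\in\pi^\perp$, the map $\la e,\cdot\ra v:\pi\to\pi^\perp$ is a tangent vector
to the Grassmannian at $\pi$. Let $S(e,v)\in\operatorname{End}(\pi^\perp)$ be
the covariant derivative of $J$ in this direction, for the connection on the
bundle $\pi^\perp$ given by orthogonal projection. Differentiating $J^2=-1$ and
$J^\ast=-J$, we see that $S(e,v)$ is skew-symmetric and anticommutes with $J$.
The condition which decides solvability is
\begin{equation}
S(e,Jv)=-JS(e,v)\qquad\text{for all $\pi$, $e\in\pi$ and $v\in\pi^\perp$}.
\label{equation:anti}
\end{equation}
Every cross product satisfies it. Indeed, take $e=e_1$ in
\eqref{equation:cross}. Then $\la S(e,v)w,z\ra=\Phi(v,e_2,\dotsc,e_m,w,z)$, so
$S(e,v)w=-S(e,w)v$, and
$$
S(e,Jv)w=-S(e,w)Jv=JS(e,w)v=-JS(e,v)w.
$$

Let $F_\ast$ be a smooth immersion, let $E$ be its normal bundle, and give $M$
and $E$ the induced metrics and connections. Set
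$\Psi(x,v)=\exp_{F_\ast(x)}v$ and $U=\{|u|+|\nabla u|<\delta_0\}$. If
$\delta_0$ is small, then $\Psi$ is a local diffeomorphism on
$\{|v|<\delta_0\}$, and $F=\Psi\circ u$ is an immersion for admissible $u$.
Split the derivative of $\Psi$ along the fiber into its normal and tangential
parts with respect to $F$:
$$
d\Psi_u(V)=RV+dF(ZV),\qquad V\in E.
$$
Here $R$ and $Z$ are functions of $j^1u$, and $R$ is an isomorphism of $E$ onto
the normal bundle of $F$. Define
$$
\cF(u)=R^{-1}JH,\qquad Y=Z\cF(u),
$$
with $J$ and $H$ computed for $F$. Then
\begin{equation}
d\Psi_u(\cF(u))=JH+dF(Y).
\label{equation:graph}
\end{equation}

An immersion which is $C^1$-close to $F_\ast$ lifts through $\Psi$ to $E$. It is
therefore uniquely of the form $\Psi\circ u\circ\psi$ with $u$ small and $\psi$
a diffeomorphism near the identity. The maps $u$ and $\psi$ are as regular as
the immersion and depend continuously on it. Separating normal and tangential
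parts, we see that $\Psi\circ u(t)\circ\psi(t)$ solves \eqref{equation:pde} if
and only if
\begin{equation}
\p_tu=\cF(u),\qquad\p_t\psi=-Y\circ\psi.
\label{equation:split}
\end{equation}

\begin{lemma}
\label{theorem:linearization}
Let $\nabla^\perp$ and $\Delta^\perp$ be the normal connection and the normal
Laplacian of $F=\Psi\circ u$, and let $e_1,\dotsc,e_m$ be an orthonormal tangent
frame of $F$. Modulo terms of order zero in $\nu$,
$$
R\cF'(u)R^{-1}\nu\equiv J\Delta^\perp\nu+\nabla^\perp_Y\nu
+\sum_{i=1}^mS(e_i,\nabla^\perp_{e_i}\nu)H.
$$
\end{lemma}

\begin{proof}
Vary $u$ in the direction $V=R^{-1}\nu$, so that the variation of $F$ is
$\dot F=\nu+dF(ZV)$. Differentiate \eqref{equation:graph} covariantly and take
normal parts, working modulo terms of order zero in $V$. The left side gives
$R\cF'(u)V$. By the standard formula, the normal part of the variation of $H$
is $\Delta^\perp\nu$. The variation of the tangent plane is the homomorphism
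$e_i\mapsto(\nabla^N_{e_i}\dot F)^\perp\equiv\nabla^\perp_{e_i}\nu$, and the
motion of the base point contributes a term of order zero. Thus the variation
of $J$ is $\sum_iS(e_i,\nabla^\perp_{e_i}\nu)$. Finally, the variation of
$dF(Y)$ is $\nabla^N_Y\dot F+dF(\dot Y)$, whose normal part is
$\nabla_Y^\perp\nu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
Choose a smooth $F_\ast$ so close to $F_0$ in $C^2$ that
$F_0=\Psi\circ u_0\circ\psi_0$ with $u_0$ admissible. Let $d\mu_F$ and
$d\mu_\ast$ be the induced measures, and set
$$
BV=R^{-1}\sum_{i=1}^mS(e_i,R\nabla_{e_i}V)H,\qquad
\Omega=\frac{d\mu_F}{d\mu_\ast}R^\ast JR.
$$
Their coefficients are functions of $j^2u$, and $\Omega$ is skew-symmetric and
invertible. By Lemma~\ref{theorem:linearization},
$RAR^{-1}\equiv J\Delta^\perp+\nabla_Y^\perp$. Hence, modulo terms without
derivatives of $V$ or $V'$,
$$
(\Omega AV,V')\equiv\int_M
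\bigl\la(-\Delta^\perp+J\nabla^\perp_Y)RV,RV'\bigr\ra\,d\mu_F.
$$
Since $J$ is skew-symmetric, $J\nabla_Y^\perp$ is symmetric modulo order zero.
This proves (S1). After conjugation by $R$, the principal symbols of $A$ and
$B$ are $-|\xi|^2J$ and $v\mapsto iS(\xi^\sharp,v)H$. They anticommute by
\eqref{equation:anti}, which proves (S2).

Apply Proposition~\ref{theorem:abstract} with the largest odd
$l\leqslant k+r$. Since $l-1>k+2+m/2$, we get $u\in C([-T,T];C^{k+2})$. Then
$Y\in C([-T,T];C^k)$, and the ordinary differential equation in
\eqref{equation:split} gives $\psi\in C([-T,T];C^k)$. This yields a solution,
and the assertions on $T$ hold because $l_0\leqslant m+10+r$.

Suppose that two solutions in $C([-T,T];C^k)$ agree at some time. Near that
time they are graphs over a common smooth immersion, and they agree by
\eqref{equation:lipschitz} and \eqref{equation:split}. So the closed set of
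times at which they agree is also open, which proves uniqueness. For smooth
data all the $H^l$-bounds hold on the same interval, and the equation gives
smoothness in $t$. Interpolating these bounds with \eqref{equation:lipschitz}
proves continuous dependence in $C^\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:maps}]
Take a metric on $X$ and a smooth map $u_\ast$ close to the initial map, and
write nearby maps as $\exp_{u_\ast}v$ with $v$ a section of $u_\ast^{-1}TX$.
The equation becomes $\Omega(x,v)\p_tv=\mathcal{G}(v)$. Here $\Omega$ is
skew-symmetric and invertible, and $\mathcal{G}$ is the $L^2$-gradient of the
energy as a functional of $v$. The operator $\mathcal{G}'(v)$ is symmetric,
being a second variation. Its principal symbol is the Hessian of the energy
density on tensors of rank one, so it is positive definite. For
$\cF=\Omega^{-1}\mathcal{G}$, the difference $\Omega\cF'-\mathcal{G}'$ has
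order zero. Thus (S) holds with $B=0$, and we conclude as above.
\end{proof}

\section{Monodromy along Closed Geodesics}
\label{section:monodromy}
From now on $N=\R^n$, $m\geqslant2$, and $J$ is independent of the base point.
Write $n-m=2p$. Given an oriented $(m-1)$-plane $\sigma$, let $\Sigma$ be the
unit sphere of $\sigma^\perp$. For $x\in\Sigma$, let $x\wedge\sigma$ be the
oriented $m$-plane spanned by $x$ and $\sigma$. Its orthogonal complement is
$T_x\Sigma$. Thus $J_x=J_{x\wedge\sigma}$ is an orthogonal almost complex
structure on the round sphere $\Sigma\cong S^{2p}$, and $\nabla_vJ=S(x,v)$.

\begin{lemma}
\label{theorem:rigidity}
If \eqref{equation:anti} holds, then $J$ comes from a cross product.
\end{lemma}

\begin{proof}
\emph{Step 1.} We show that $\zeta(u,v,w)=\la(\nabla_uJ)v,w\ra$ is a $3$-form
on $\Sigma$. Condition \eqref{equation:anti} says that $\Sigma$ is
quasi-K\"ahler, so for $p=3$ this is a case of a theorem of Cho and Sekigawa
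\cite{CS}. We give a direct proof for all $p$.

Extend all tensors complex multilinearly. By \eqref{equation:anti} and the
relation $(\nabla_uJ)J=-J\nabla_uJ$, the tensor $\zeta$ has only components of
types $(3,0)$ and $(0,3)$. Let $Z_1,\dotsc,Z_p$ be a local unitary frame of
type $(1,0)$, and set $\zeta_{abc}=\zeta(Z_a,Z_b,Z_c)$. Differentiating
$JZ_b=iZ_b$ gives
$2i(\nabla_{Z_a}Z_b)^{0,1}=\sum_c\zeta_{abc}\bar Z_c$. Differentiating
$\zeta(Z_b,\bar Z_d,\bar Z_e)=0$ then gives
$$
(\nabla_{Z_a}\zeta)(Z_b,\bar Z_d,\bar Z_e)
=-\frac1{2i}\sum_c\zeta_{abc}\overline{\zeta_{cde}}.
$$
The curvature tensor of $\Sigma$ is
$\mathcal{R}(u,v)w=\la v,w\ra u-\la u,w\ra v$. By the Ricci identity, the left
side minus the same expression with $a$ and $b$ exchanged equals
$$
\la[\mathcal{R}(Z_a,Z_b),J]\bar Z_d,\bar Z_e\ra
=2i(\delta_{ad}\delta_{be}-\delta_{ae}\delta_{bd}).
$$
Therefore
\begin{equation}
\sum_c(\zeta_{abc}-\zeta_{bac})\overline{\zeta_{cde}}
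=4(\delta_{ad}\delta_{be}-\delta_{ae}\delta_{bd}).
\label{equation:gauss}
\end{equation}
This factors the identity of $\Lambda^2\mathbb{C}^p$ through $\mathbb{C}^p$, so
$p\leqslant3$. If $p=1$, then $\zeta=0$. If $p=2$, then the case
$(a,b)=(d,e)=(1,2)$ reads $-|\zeta_{112}|^2-|\zeta_{212}|^2=4$, which is
impossible. If $p=3$, write $\zeta_{abc}=\sum_j\Theta_{aj}\epsilon_{jbc}$,
where $\epsilon$ is the permutation symbol. Then \eqref{equation:gauss} becomes
$$
(\overline{\tr\Theta})\,\Theta-\Theta^\ast\Theta=4I.
$$
So $\Theta$ is a unimodular multiple of a positive Hermitian matrix. The
eigenvalues of that matrix satisfy
$\mu_1(\mu_2+\mu_3)=\mu_2(\mu_3+\mu_1)=\mu_3(\mu_1+\mu_2)=4$, and hence they
are equal. Thus $\Theta$ is scalar and $\zeta$ is alternating.

\emph{Step 2.} Set $\omega_x(v,w)=\la J_xv,w\ra$. Regard $\omega_x$ and
$\zeta_x$ as forms on $\sigma^\perp$ annihilated by $x$, and define
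$$
\varphi_x=x^\flat\wedge\omega_x+\zeta_x\in\Lambda^3(\sigma^\perp)^\ast.
$$
For $v\in T_x\Sigma$, the Euclidean derivative of $\omega$ is
$\p_v\omega=\iota_v\zeta-x^\flat\wedge\iota_v\omega=\iota_v\varphi$. Since
$\iota_x\varphi_x=\omega_x$, it follows that $\iota_x\p_v\varphi=0$. Taking the
exterior derivative of this identity on $\Sigma$, we find
$\iota_w\p_v\varphi=\iota_v\p_w\varphi$. So, for tangent vectors $v,w,y$, the
expression $(\p_v\varphi)(w,y,\cdot)$ is symmetric in $v,w$ and skew-symmetric
in $w,y$. It therefore vanishes. Hence $\varphi$ is a constant $3$-form
$\varphi^\sigma$, and $\la J_{x\wedge\sigma}v,w\ra=\varphi^\sigma(x,v,w)$. In
particular, $J_\pi$ changes sign with the orientation of $\pi$.

\emph{Step 3.} If $x_1,\dotsc,x_m$ is an oriented basis of $\pi$, set
$$
\Phi(x_1,\dotsc,x_m,v,w)=|x_1\wedge\dotsb\wedge x_m|\,
\la J_\pi v^\perp,w^\perp\ra,
$$
and set $\Phi=0$ if the $x_i$ are dependent. This changes sign when two of the
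$x_i$ are exchanged. Suppose that $x_2,\dotsc,x_m$ is an oriented basis of
$\sigma$, and let a prime denote projection to $\sigma^\perp$. By Step~2,
$$
\Phi(x_1,\dotsc,x_m,v,w)=|x_2\wedge\dotsb\wedge x_m|\,
\varphi^\sigma(x_1',v',w'),
$$
which is trilinear and alternating in $x_1,v,w$. Thus $\Phi$ is an
$(m+2)$-form, and it satisfies \eqref{equation:cross}.
\end{proof}

Let $\Pi=(1-iJ)/2$ be the orthogonal projection of
$\pi^\perp\otimes\mathbb{C}$ onto the $i$-eigenspace of $J$. For $e\in\pi$ and
$w\in\pi^\perp$, define an endomorphism of this eigenspace by
$$
\beta_e(w)a=\Pi S(e,a)w.
$$
Condition \eqref{equation:anti} is equivalent to $\beta=0$. Since $S(e,a)$
anticommutes with $J$, we have $\beta_e(Jw)=-i\beta_e(w)$.

Consider a smooth immersion $F_\ast$ of $S^1\times S^{m-1}$ whose induced
metric has the form $ds^2+\varrho(s)^2d\theta^2$. Let $E^+$ be the
$i$-eigenbundle of $J$ in its complexified normal bundle. We denote by
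$G(\theta)$ the monodromy of the equation
\begin{equation}
\Pi\nabla_sa=\frac i2\beta_{\p_s}(H)a,\qquad a\in E^+,
\label{equation:transport}
\end{equation}
once around the closed geodesic $S^1\times\{\theta\}$, starting from $s=0$.

\begin{lemma}
\label{theorem:monodromy}
If $J$ does not come from a cross product, then there are such an immersion
$F_\ast$ and a point $\theta_0$ for which $G(\theta_0)$ has an eigenvalue of
modulus greater than one.
\end{lemma}

\begin{proof}
By Lemma~\ref{theorem:rigidity}, there are a plane $\pi=e\wedge\sigma$ with
$e\in\Sigma$ and a unit vector $w\in T_e\Sigma$ such that $\beta_e(w)\ne0$. On
the $i$-eigenbundle $T^+\Sigma$ define the complex linear connection
$$
\nabla'_y=\Pi\nabla_y-\frac i2\beta_x(y),\qquad y\in T_x\Sigma,
$$
and let $\mathcal{H}$ be its holonomy group at $e$. This group acts
irreducibly. Otherwise $T^+\Sigma$ would split topologically into two bundles
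of positive rank. Their top Chern classes would vanish, since $S^{2p}$ has no
cohomology in intermediate degrees, and this contradicts $\chi(S^{2p})=2$. By
Burnside's theorem, $\mathcal{H}$ spans $\operatorname{End}(T_e^+\Sigma)$.

Let $\gamma$ be a closed curve of unit speed in $\sigma^\perp$ with
$\varrho=\la\gamma,w\ra>0$. For $\theta$ in the unit sphere of
$\R w\oplus\sigma$, set
$$
F_\ast(s,\theta)=\gamma(s)+\varrho(s)(\theta-w).
$$
The induced metric is $ds^2+\varrho^2d\theta^2$. With a suitable orientation,
the tangent plane along $\theta=w$ is $\gamma'\wedge\sigma$. There the normal
bundle is the pullback of $T\Sigma$ by $\gamma'$, with the Levi-Civita
connection, and $H=\gamma''-(m-1)w^\perp/\varrho$. So
\eqref{equation:transport} reads
\begin{equation}
\nabla_s'a=\varrho^{-1}C_{\gamma'}a,\qquad
C_x=-\frac{i(m-1)}2\beta_x(w-\la w,x\ra x).
\label{equation:meridian}
\end{equation}

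We claim that, for all $g\in\mathcal{H}$ and $h>0$, the matrix $ge^{hC_e}$ is a
limit of monodromies $G(w)$ of such immersions. Take a loop $x(s)$ in $\Sigma$
based at $e$ with holonomy $g$. The holonomy is unchanged if we reparametrize
the loop or insert a path followed by its reverse. So we may assume that $x$ is
smooth, that it begins with a pause at $e$, and that it later pauses at $w$,
$-e$ and $-w$, in this order. We may also assume that it pauses at both signs
of each vector of an orthonormal basis of $\sigma^\perp$. Lengthening the
latter pauses, we arrange that $\int x\,ds=0$. Then $x$ is the tangent of a
closed curve of unit speed.

Shrink this curve by a factor $\delta$. Then lengthen its straight pieces in
the directions $e,w,-e,-w$ by $h,b,h,b$ respectively. The curve is still
closed. Translate it so that the first piece lies at $\varrho=1$, and call it
$\gamma$. Then $\varrho\geqslant1-O(\delta)$. The right side of
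\eqref{equation:meridian} contributes $e^{(h+O(\delta))C_e}$ on the first
piece. It vanishes on the pieces parallel to $w$. Its coefficient has integral
$O(h/b)$ in norm on the piece in the direction $-e$, and $O(\delta)$ on the
rest of the curve. Parallel transport by $\nabla'$ depends only on the path
traced by $\gamma'$, which is fixed. Letting $\delta\to0$ and $b\to\infty$
proves the claim.

Suppose that the lemma is false. Then $|\tr(ge^{hC_e})|\leqslant p$ for all
$g\in\mathcal{H}$ and $h>0$. Since $\mathcal{H}$ spans all endomorphisms,
$e^{hC_e}$ is bounded for $h>0$. The same argument applies with $-w$ and
$\pm Jw$ in place of $w$, and this replaces $C_e$ by $-C_e$ and $\mp iC_e$.
Hence $e^{zC_e}$ is bounded for $z\in\mathbb{C}$. Liouville's theorem gives
$C_e=0$, a contradiction.
\end{proof}

\section{Nonexistence}
\label{section:nonexistence}
Take $F_\ast$ and $\theta_0$ from Lemma~\ref{theorem:monodromy}. A dilation does
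not change the monodromy, so we may assume that $s\in\R/2\pi\mathbb{Z}$. We use
the graph equation $\p_tu=\cF(u)$ of Section~\ref{section:linearization} over
$F_\ast$. Its solutions satisfy $\p_t^ju=\cF_j(u)$, where $\cF_j$ is a smooth
function of the $2j$-jet of $u$. By Borel's lemma there is a smooth $\bar u$,
admissible for small $t$, with $\bar u(0)=0$ and $\p_t^j\bar u(0)=\cF_j(0)$ for
all $j\geqslant1$. Then $\p_t\bar u-\cF(\bar u)$ vanishes to infinite order at
$t=0$.

Set $\cL(t)=\cF'(\bar u(t))$. At $t=0$ we have $R=1$ and $Y=0$, so
Lemma~\ref{theorem:linearization} gives
\begin{equation}
\cL(0)\equiv J\Delta+\sum_iS(e_i,\nabla_{e_i}\,\cdot\,)H
\label{equation:zero}
\end{equation}
modulo order zero. For every small $t$, the principal symbol of $\cL(t)$ is
$-|\xi|_t^2J_t$, where $|\cdot|_t$ is the induced metric and $J_t=R^{-1}JR$
satisfies $J_t^2=-1$. We construct approximate solutions of the adjoint
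equation by geometric optics, as in Mizohata's necessity argument
\cite{mizohata}. Here they must be followed around a closed geodesic about
$\log\lambda$ times, where $\lambda$ is the frequency.

\begin{lemma}
\label{theorem:packets}
For each $\kappa>0$ there is a neighborhood $\mathcal{O}$ of $\theta_0$ with the
following property. Let $D\subset\mathcal{O}$ be a closed ball, and let $q$ be a
positive integer. For every large integer $\lambda$ there are a time
$t_\lambda\in(0,C\lambda^{-1}\log\lambda]$ and a smooth section $a$ of
$E\otimes\mathbb{C}$ over $[0,t_\lambda]\times M$, supported in $S^1\times D$,
such that $\phi=e^{i(\lambda s-\lambda^2t)}a$ satisfies
\begin{gather*}
\|a(t)\|_{C^q}\leqslant C\lambda^{\kappa+1/4},\qquad
\|a(t_\lambda)\|_{C^q}\leqslant C,\\
\|\operatorname{Re}\phi(0)\|_0^2\geqslant\lambda^{2\kappa-1/4},\qquad
\sup|\p_t\phi+\cL^\ast\phi|\leqslant\lambda^{-q}.
\end{gather*}
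The constant $C$ is independent of $\lambda$.
\end{lemma}

\begin{proof}
Write the spectral radius of $G(\theta_0)$ as $e^{\pi c}$, so that $c>0$. Fix
$\delta>0$ with $(3m+2)\delta<1/4$, and set $\eta=c\delta/\kappa$. By
continuity, there is a neighborhood $\mathcal{O}$ of $\theta_0$ on which the
spectral radius of $G(\theta)$ is at least $e^{\pi(c-\eta)}$ and
$\|G(\theta)^j\|\leqslant Ce^{\pi(c+\eta)j}$ for all $j\geqslant0$. Let
$\tau_\lambda$ be the largest multiple of $\pi$ not exceeding
$(\kappa/c)\log\lambda$, and set $t_\lambda=\tau_\lambda/\lambda$.

Use the variable $\tau=\lambda t$, and expand the coefficients of
$\cL(t)^\ast$ in powers of $t=\tau/\lambda$. For any $j_0$,
$$
e^{-i(\lambda s-\lambda^2t)}(\p_t+\cL^\ast)e^{i(\lambda s-\lambda^2t)}
=\lambda^2(J-i)+\sum_{j=1}^{j_0}\lambda^{2-j}\cT_j+\lambda^{1-j_0}\mathcal{Q}.
$$
The $\cT_j$ are differential operators whose coefficients are polynomials in
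$\tau$, and $\mathcal{Q}$ is a second order operator with coefficients
$O((1+\tau)^{j_0+1})$. Put $B_s=S(\p_s,\cdot)H$. By \eqref{equation:zero},
$$
\cT_1a=\p_\tau a-2i\nabla_s(Ja)-i(\Delta s)Ja-iB_s^\ast a
-\tau\,\p_t\bigl(|ds|_t^2J_t^\ast\bigr)\big|_{t=0}\,a.
$$
The derivative $\p_tJ_t^\ast|_{t=0}$ anticommutes with $J$. So the restriction
of $\Pi\cT_1$ to $E^+$ is
$$
\cT=\p_\tau+2\Bigl(\Pi\nabla_s-\frac i2\beta_{\p_s}(H)^\ast\Bigr)
+\Delta s+i\tau\vartheta,\qquad\vartheta=\p_t|ds|_t^2\big|_{t=0}.
$$
The connection in parentheses is the Hermitian dual of that in
\eqref{equation:transport}. The function $\Delta s=(m-1)\varrho'/\varrho$ has
integral zero around each circle, and $\vartheta$ is real. Hence solving
$\cT a=0$ backward for time $\pi$, along a characteristic which starts and ends
at $(0,\theta)$, multiplies $a$ by $G(\theta)^\ast$ and a unimodular scalar.
Over $S^1\times\mathcal{O}$, the backward propagator of $\cT$ from $\tau'$ to
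$\tau\leqslant\tau'$ therefore has norm at most $Ce^{(c+\eta)(\tau'-\tau)}$ for
the supremum norm.

We take $a=\sum_{j=0}^{j_0}\lambda^{-j}a_j$ and solve
\begin{equation}
(J-i)a_j+\sum_{j'=1}^j\cT_{j'}a_{j-j'}=0,\qquad0\leqslant j\leqslant j_0.
\label{equation:recursion}
\end{equation}
The operator $J-i$ is zero on $E^+$ and equals $-2i$ on its orthogonal
complement. So the $j$th equation determines $(1-\Pi)a_j$ algebraically from
$a_0,\dotsc,a_{j-1}$. The $E^+$-component of the next equation then prescribes
$\cT\Pi a_j$. We solve it with the final values $a_0(\tau_\lambda)=\chi$ and
$\Pi a_j(\tau_\lambda)=0$ for $j\geqslant1$, and we set $\Pi a_{j_0}=0$. Here
$\chi$ is a fixed smooth section of $E^+$ supported in $S^1\times D$. We choose
it so that, at the center $\theta_1$ of $D$, the value $\chi(0,\theta_1)$ is an
eigenvector of $G(\theta_1)^\ast$ for an eigenvalue of largest modulus. All the
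$a_j$ are supported in $S^1\times D$.

The field $\p_s$ and the vector fields on $S^{m-1}$ span $TM$ and commute with
$\p_s$. For such a field $\xi$, the commutator $[\Pi\nabla_\xi,\cT]$ has order
zero, and its coefficients and their derivatives are $O(1+\tau)$. Use Duhamel's
formula and induct on $j$ and on the number of derivatives, reading derivatives
in $\tau$ from the equation. We find that each derivative of each $a_j$ is
bounded by
$$
C(1+\tau_\lambda)^Ce^{(c+\eta)(\tau_\lambda-\tau)}
\leqslant C\lambda^{\kappa+2\delta}.
$$
This gives the first estimate of the lemma. At $\tau=\tau_\lambda$ we have
$a=\chi+O(\lambda^{-1}(\log\lambda)^C)$ in $C^q$, which gives the second. By
\eqref{equation:recursion}, the residual is
$O(\lambda^{1-j_0+\kappa+1/4})$, and the fourth estimate follows if $j_0$ is
large.

At $t=0$, the choice of $\chi$ gives
$|a_0|\geqslant C^{-1}e^{(c-\eta)\tau_\lambda}\geqslant
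C^{-1}\lambda^{\kappa-\delta}$ at the point $(0,\theta_1)$. Also
$a-a_0=O(\lambda^{\kappa+2\delta-1})$ and
$\nabla a=O(\lambda^{\kappa+2\delta})$. Hence
$|a(0)|\geqslant C^{-1}\lambda^{\kappa-\delta}$ on a ball of radius
$C^{-1}\lambda^{-3\delta}$, and
$\|\phi(0)\|_0^2\geqslant C^{-1}\lambda^{2\kappa-(3m+2)\delta}$. Multiplying $a$
by $i$ if necessary, we obtain the third estimate.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:converse}]
Set $\kappa=r+1$, $d=r+3$ and $q=k+r$. Choose disjoint closed balls
$D_1,D_2,\dotsc$ in $\mathcal{O}$, and put $M_j=S^1\times D_j$. Let $\phi_j$ and
$t_j$ be given by Lemma~\ref{theorem:packets} for $D_j$ and a frequency
$\lambda_j$ to be chosen. Below, $C_j$ denotes constants which may depend on
$j$, but not on the frequencies. Define
$$
v_j=\lambda_j^{-k-r-\kappa-1/2}\operatorname{Re}\phi_j(0).
$$
Then
\begin{equation}
\|v_j\|_{C^l}\leqslant C_j\lambda_j^{l-k-r-1/4}\quad(l\leqslant k+r),\qquad
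|(v_j,\phi_j(0))|\geqslant\lambda_j^{-k+1/4}.
\label{equation:size}
\end{equation}
If the $\lambda_j$ are large enough, then $u_0=\sum_jv_j$ converges in
$C^{k+r}$ and is as small as we like there, and $t_j\to0$. Set
$F_0=F_\ast+u_0$.

Suppose that \eqref{equation:pde}--\eqref{equation:data} has a solution in
$C([0,T];C^k)$. After decreasing $T$, we obtain an admissible solution
$u\in C([0,T];C^k)$ of $\p_tu=\cF(u)$ with $u(0)=u_0$. Let $C_F$ denote
constants which depend on this solution but not on $j$. Set $V=u-\bar u$, and
take $j$ so large that $t_j\leqslant T$.

Since $k\geqslant2d+2$, the derivative $\p_t^du=\cF_d(u)$ is bounded in $C^2$.
On $M_j$ we have $u_0=v_j$, and hence
$\p_t^{j'}V(0)=\cF_{j'}(v_j)-\cF_{j'}(0)$ for $1\leqslant j'<d$. We apply
Taylor's formula in $t$ and \eqref{equation:size}, noting that
$k\geqslant2r+9=3d-r$. For $0\leqslant t\leqslant t_j$ this gives
$$
\|V(t)\|_{C^2(M_j)}\leqslant C_F\bigl(\|v_j\|_{C^{2d}}+t^d\bigr)
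\leqslant C_FC_j\lambda_j^{-d}(\log\lambda_j)^d.
$$

Next, $f=\p_tV-\cL V$ is the sum of two terms. One is a smooth section which
vanishes to infinite order at $t=0$. The other is a quadratic form in $j^2V$
whose coefficients are bounded by $C_F$ in $C^{k-2}$. The Leibniz rule and
interpolation on $M_j$ give
$$
\|f(t)\|_{C^{k-2}(M_j)}
\leqslant C_FC_j\bigl(\|V\|_{C^2(M_j)}\|V\|_{C^k}+t^d\bigr)
\leqslant C_FC_j\lambda_j^{-d}(\log\lambda_j)^d.
$$

We now use the identity
$$
(v_j,\phi_j(0))=(V(t_j),\phi_j(t_j))-\int_0^{t_j}(f,\phi_j)\,dt
-\int_0^{t_j}(V,\p_t\phi_j+\cL^\ast\phi_j)\,dt.
$$
Integrating by parts $k$ times in $s$, we bound the first term on the right by
$C_FC_j\lambda_j^{-k}$. Integrating by parts $k-2$ times, we bound the second
by
$$
C_FC_j\,t_j\,\lambda_j^{-(k-2)+\kappa+1/4-d}(\log\lambda_j)^d
\leqslant C_FC_j\lambda_j^{-k-3/4}(\log\lambda_j)^{d+1}
\leqslant C_FC_j\lambda_j^{-k}.
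$$
The third is at most $C_FC_j\lambda_j^{-k}$ by Lemma~\ref{theorem:packets}.
Comparing with \eqref{equation:size}, we find
$\lambda_j^{1/4}\leqslant C_FC_j$ for all large $j$. The constants $C_j$ depend
neither on the frequencies nor on the solution, so we may choose the
frequencies at the outset with $\lambda_j^{1/4}\geqslant jC_j$. Then
$j\leqslant C_F$ for all large $j$, a contradiction.
\end{proof}

\end{document}
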